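\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\RBMO}{\mathrm{RBMO}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
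\newcommand{\Com}{\mathfrak{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title[Commutators of singular integrals without doubling]{Lossless Sparse Bounds and a Coifman--Rochberg--Weiss Theorem Without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Calder\'on--Zygmund operators and their commutators for an arbitrary measure $\mu$ of polynomial growth. We first dominate every such operator pointwise by a sparse operator that is itself a positive Calder\'on--Zygmund operator. As an application, for kernels with $L^\infty$-H\"ormander regularity, we determine the matrix weights for which all the operators are bounded, with the sharp exponent, and the symbols for which all the commutators are bounded on $L^p(\mu)$ or between two weighted spaces. This class of symbols depends on $p$ and can be much larger than Tolsa's space $\RBMO(\mu)$. We then characterize $\RBMO(\mu)$ by the commutators of any one non-degenerate operator $T$, such as the Cauchy or Riesz transform: $b\in\RBMO(\mu)$ if and only if $[b,T]$ is bounded on $L^p(w)$ for every weight in Tolsa's class. A weak factorization of $H^1(\mu)$ follows.
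\end{abstract}

\maketitle

\section{Introduction}

The theorem of Coifman, Rochberg and Weiss \cite{CRW} has two halves. A symbol $b\in\BMO$ has bounded commutators with all Calder\'on--Zygmund operators, and bounded commutators with the Riesz transforms force $b\in\BMO$. Tolsa \cite[Theorem 9.1]{Tol01} extended the first half to non-doubling measures, with his space $\RBMO$ in place of $\BMO$. We know of no converse to his theorem.

The progress so far concerns dyadic models. Treil \cite{Tre} treated martingale transforms, and Borges, Conde Alonso, Pipher and Wagner \cite{BCPW} treated the dyadic Hilbert transform. D'Emilio, Lin, Wagner and Wick \cite{DLWW} then found the exact class of symbols for the latter operator, and showed that it depends on $p$. Their work prompts three questions about the singular integrals themselves:
\begin{enumerate}
\item Is there a sparse domination accurate enough to give necessary and sufficient conditions?
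\item Which symbols have bounded commutators on a given $L^p$ space, with or without weights?
\item Is there a sense in which commutators characterize $\RBMO$?
\end{enumerate}
We address all three, for every measure of polynomial growth.

\subsection*{Singular Integrals on Nonhomogeneous Measures}

Fix $0<n\le d$ and a nonzero Radon measure $\mu$ on $\R^d$ with
\begin{equation}\label{growth}
\mu(B(x,r))\le r^n,\qquad x\in\R^d,\ r>0.
\end{equation}
A \emph{Calder\'on--Zygmund kernel} is a Borel function with $|K(x,y)|\le C|x-y|^{-n}$ that satisfies the $L^\infty$-H\"ormander condition: for $x\ne x'$ and $r=|x-x'|$,
\begin{equation}\label{horm}
\sum_{k\ge1}\mu(B(x,2^{k+1}r))\sup_{2^kr\le|x-y|<2^{k+1}r}\big(|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\big)\le C.
\end{equation}
The kernel is \emph{standard} if the expression in parentheses is $O(r^\alpha|x-y|^{-n-\alpha})$ for some $\alpha>0$. This implies \eqref{horm}, as does Dini regularity. Put
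\[
T_{\eps,R}f(x)=\int_{\eps\le|x-y|<R}K(x,y)f(y)\,d\mu(y),\qquad T^\sharp f=\sup_{0<\eps<R<\infty}|T_{\eps,R}f|.
\]
We call $T$ a \emph{Calder\'on--Zygmund operator} if also $\|T_{\eps,R}\|_{L^2(\mu)\to L^2(\mu)}\le C$ for all $\eps,R$. The least $C$ that serves in all three conditions is $\|T\|_{\CZ}$. Norms of $T$ and of $[b,T]$ always mean suprema over the truncations, tested on functions for which the integrals converge absolutely. All our upper bounds also hold for the maximal truncations.

Muckenhoupt's condition is too strong in this setting. Tolsa \cite{Tol07} described the class $Z_p$ of scalar weights for which all standard operators are bounded on $L^p(w)$, and showed that these weights need not satisfy a reverse H\"older inequality. The usual passage from weighted bounds to commutator bounds is therefore unavailable.

\subsection*{What Sparse Domination Loses}

Conde-Alonso and Parcet \cite{CAP} and Volberg and Zorin-Kranich \cite{VZK} proved sparse bounds for nonhomogeneous singular integrals, using the David--Mattila lattice. As pointed out in \cite{BBDPW}, these bounds do not recover the correct class of weights. There is a simple reason. The kernel of the average over a ball $B$ has size $1/\mu(B)$, while a Calder\'on--Zygmund kernel has size $r_B^{-n}$ at that scale. When the density $\mu(B)/r_B^n$ is small, a single average is already much larger than the part of the operator it replaces. Our remedy is to spread each average over as many scales as it takes for the densities to add up to one.

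\subsection*{Two Candidates for BMO}

Nazarov, Treil and Volberg \cite{NTV03} work with the spaces $\BMO^q_\Lambda(\mu)$, defined by
\[
\int_B|b-\ang{b}_B|^q\,d\mu\le C\mu(\Lambda B)\quad\text{for all balls $B$ centered in }\supp\mu.
\]
These spaces depend on $q$ and on $\Lambda>1$. Tolsa's smaller space $\RBMO(\mu)$ also controls the differences of averages over nested balls, satisfies the John--Nirenberg inequality, and is the dual of a Hardy space $H^1(\mu)$. We will see that the first scale already suffices for unweighted commutator bounds, and that the weighted bounds single out $\RBMO(\mu)$.

\subsection{Main Contributions}

All our statements use one family of averaging kernels. Define
\begin{equation}\label{defG}
\delta(x;r,R)=\int_r^R\frac{\mu(B(x,s))}{s^n}\,\frac{ds}{s},\qquad
G_R(x,y)=\frac{e^{-n\delta(x;|x-y|,R)}}{|x-y|^n}\,\1_{\{0<|x-y|<R\}}.
\end{equation}
The quantity $\delta$ is a version of Tolsa's coefficient $K_{Q,R}$. We identify kernels with integral operators with respect to $\mu$. If $\mu(B(x,r))=r^n$ for all balls, then $G_Rf(x)$ is the average of $f$ over $B(x,R)$. For a function $\rho\ge0$ we write $G_\rho(x,y)=G_{\rho(x)}(x,y)$, with $G_0=0$.

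Our first result is a sparse bound that stays inside the class of Calder\'on--Zygmund operators. Sparse sequences are introduced in Definition \ref{defsparse}.

\begin{atheorem}[Domination by positive singular integrals]\label{thmA}
Let $T$ be a Calder\'on--Zygmund operator, let $E\subset L^1_{\mathrm{loc}}(\mu)$ be a subspace of dimension at most $m$, and let $R_0>0$. There is a sparse sequence $(\rho_j)_{j\ge0}$ with $\rho_0\equiv R_0$ such that, for all $f\in E$ and $x\in\R^d$,
\begin{equation}\label{dom}
\sup_{0<\eps<R\le R_0}|T_{\eps,R}f(x)|\le C m^2\|T\|_{\CZ}\sum_{j\ge0}G_{\rho_j}|f|(x).
\end{equation}
Moreover, $\sum_jG_{\rho_j}$ is majorized by a nonnegative standard kernel, with $\alpha=1$, that is bounded on $L^2(\mu)$. All constants depend only on $n$ and $d$.
\end{atheorem}

Thus any weighted norm inequality that holds uniformly for positive standard operators holds for all Calder\'on--Zygmund operators. In this sense the domination is lossless. For $1<p<\infty$ and a kernel $\omega\ge0$, set
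\[
[\omega]_p=\sup_{R>0}\big\|\omega(x,y)G_R(x,y)\big\|_{L^p(\mu)\to L^p(\mu)}.
\]
For an $m\times m$ matrix weight $W$, let $[W]_p=[\omega]_p$ with $\omega(x,y)=\|W(x)^{1/p}W(y)^{-1/p}\|$. For a scalar weight this is $[w]_p=\sup_R\|G_R\|_{L^p(w)\to L^p(w)}$.

\begin{acorollary}[Matrix weights]\label{corB}
Let $1<p<\infty$. All Calder\'on--Zygmund operators are bounded on $L^p(W)$ if and only if $[W]_p<\infty$. More precisely,
\[
[W]_p\lesssim\sup_{\|T\|_{\CZ}\le1}\|T\|_{L^p(W)\to L^p(W)}\lesssim(1+[W]_p)^{p+p'-1},
\]
with constants depending only on $n,d,m,p$. For $m\ge2$ the exponent cannot be lowered. For scalar weights, $Z_p=\{w:[w]_p<\infty\}$.
\end{acorollary}

The scalar case is a form of the strong type theorem of \cite{Tol07}, with a new proof. The matrix case extends the theorem of Treil and Volberg \cite{TV} and the estimates of \cite{NPTV,CIM} to all measures satisfying \eqref{growth}. Turning to commutators, define
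\[
\|b\|_{\BMO^G_p(u,v)}=\sup_{R>0}\big\||b(x)-b(y)|\,G_R(x,y)\big\|_{L^p(u)\to L^p(v)},
\]
and write $\BMO_p^G(\mu)$ when $u=v=1$.

\begin{atheorem}[Symbols for fixed weights]\label{thmC}
Let $1<p<\infty$, $u,v\in Z_p$ and $b\in L^1_{\mathrm{loc}}(\mu)$. Then $[b,T]$ maps $L^p(u)$ to $L^p(v)$ for every Calder\'on--Zygmund operator $T$ if and only if $b\in\BMO_p^G(u,v)$, and
\[
\|b\|_{\BMO^G_p(u,v)}\lesssim\sup_{\|T\|_{\CZ}\le1}\|[b,T]\|_{L^p(u)\to L^p(v)}\lesssim(1+[u]_p+[v]_p)^{p+p'-2}\|b\|_{\BMO^G_p(u,v)}.
\]
The space $\BMO_p^G(\mu)$ contains $\BMO_\Lambda^{\max(p,p')}(\mu)$ for every $\Lambda\ge1$, and in general it depends on $p$.
\end{atheorem}

This is a nonhomogeneous version of Bloom's theorem \cite{Blo,HLW}; its dyadic counterpart is raised as a problem in \cite{DLWW}. The exponent $\max(p,p')$ is the same one that appears in the dyadic characterization of \cite{DLWW}.

The lower bounds in Corollary \ref{corB} and Theorem \ref{thmC} use the whole class \eqref{horm}. Standard kernels are enough for scalar weights, and for commutators of even order with real symbols. For first order commutators with standard kernels we prove necessity only up to a logarithm; see Proposition \ref{standard}.

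Our last theorem has no such restriction, and it involves a single operator. Call $T=(T_1,\dots,T_J)$ \emph{non-degenerate} if the $T_\nu$ are standard Calder\'on--Zygmund operators and $\max_\nu|K_\nu(x,y)|\ge c|x-y|^{-n}$ for all distinct $x,y\in\supp\mu$, with some $c>0$. The Hilbert, Cauchy and Beurling transforms and the Riesz transform with kernel $(x-y)/|x-y|^{n+1}$ are examples, whenever they are bounded on $L^2(\mu)$.

\begin{atheorem}[Commutator characterization of RBMO]\label{thmD}
Let $T$ be non-degenerate, $1<p<\infty$ and $b\in L^1_{\mathrm{loc}}(\mu)$. The following are equivalent:
\begin{enumerate}
\item $b\in\RBMO(\mu)$;
\item $[b,S]$ is bounded on $L^p(w)$ for every $w\in Z_p$ and every Calder\'on--Zygmund operator $S$;
\item $[b,T]$ is bounded on $L^p(w)$ for every $w\in Z_p$.
\end{enumerate}
Moreover, there is $C_0=C_0(n,d,p,T)$ such that
\[
\|b\|_{\RBMO}\sim\sup_{[w]_p\le C_0}\|[b,T]\|_{L^p(w)\to L^p(w)}.
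\]
\end{atheorem}

The weights cannot be omitted from (3), even for the Cauchy transform and even if all $p$ are allowed; see Example \ref{disc}. As in \cite{CRW}, duality gives a factorization theorem.

\begin{acorollary}[Weak factorization]\label{corE}
With $T$, $p$ and $C_0$ as above, every $h\in H^1(\mu)$ can be written as
\[
h=\sum_i\big(g_i\,T_{\nu_i}f_i-f_i\,T_{\nu_i}^tg_i\big),\qquad
\sum_i\|f_i\|_{L^p(w_i)}\|g_i\|_{L^{p'}(w_i^{1-p'})}\sim\|h\|_{H^1(\mu)},
\]
where $[w_i]_p\le C_0$, and $f_i,g_i$ are bounded functions with disjoint compact supports.
\end{acorollary}

\subsection*{Paper Organization}
Section \ref{sec2} introduces sparse sequences and proves \eqref{dom}. Section \ref{sec3} contains the weighted theory. It completes the proof of Theorem \ref{thmA} and proves Corollary \ref{corB} and Theorem \ref{thmC}. Section \ref{sec4} is devoted to Theorem \ref{thmD} and Corollary \ref{corE}.

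\section{Averaging kernels and sparse domination}\label{sec2}

Let $X=\supp\mu$. Balls are open, and $B$ has center $c_B$ and radius $r_B$. Implicit constants depend on $n$, $d$ and $p$ unless we say otherwise, and $\|\cdot\|_{p\to p}$ is the operator norm on $L^p(\mu)$. We use $\delta(x;r,R)$ also for $r>R$, where it is nonpositive, and for $r=0$, where it may be infinite. Put
\[
\gamma_R(x,r)=r^{-n}e^{-n\delta(x;r,R)},\qquad r,R>0,
\]
so that $G_R(x,y)=\gamma_R(x,|x-y|)$ for $0<|x-y|<R$.

\begin{lemma}\label{basic}
Let $r,R>0$ and $L\ge1$.
\begin{enumerate}
\item We have $|\delta(x;r,R)|\le|\log(R/r)|$ and $|\delta(x;r,R)-\delta(y;r,R)|\le(n+1)|x-y|/\min(r,R)$.
\item The function $\gamma_R(x,\cdot)$ is nonincreasing, and $G_R(x,y)\ge R^{-n}$ for $0<|x-y|<R$. Also $G_R(x,y)\sim G_R(y,x)$, and $G_R\le L^nG_{LR}$.
\item We have $\sum_{k\in\Z:\,2^kr\le LR}\mu(B(x,L2^kr))\,\gamma_R(x,2^kr)\lesssim_L1$. In particular $G_R1\lesssim1$, and $\|G_R\|_{p\to p}\lesssim1$ for $1\le p\le\infty$.
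\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (1) is immediate from \eqref{growth}. For the second, let $r<R$ and write $\delta(x;r,R)=\int\psi(|x-z|)\,d\mu(z)$, where $\psi(t)=\int_r^R\1_{\{s>t\}}s^{-n-1}ds$. Then $|\psi'(t)|\le t^{-n-1}\1_{\{t\ge r\}}$. By \eqref{growth},
\[
\int_{|\xi-z|\ge r}|\xi-z|^{-n-1}d\mu(z)\le\frac{n+1}{r}\qquad\text{for every }\xi\in\R^d.
\]
It remains to integrate along the segment from $x$ to $y$. Part (2) follows from (1).

In (3), the $k$th term is $\lesssim_L$ the integral of $\mu(B(x,s))\gamma_R(x,s)\,ds/s$ over $[L2^kr,2L2^kr]$. The integrand is the derivative of $\frac1ne^{-n\delta(x;s,R)}$. Hence the sum is $\lesssim_L e^{-n\delta(x;2L^2R,R)}\le(2L^2)^n$. The last assertions follow by splitting into dyadic annuli and using Schur's test.
\end{proof}

The following consequence of (1) will be called \emph{stability}. If $|x-y|\le L\min(r,R)$ and $r'/r,\,R'/R\in[1/L,L]$, then
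\[
\delta(y;r',R')=\delta(x;r,R)+O_L(1),\qquad\gamma_{R'}(y,r')\sim_L\gamma_R(x,r).
\]

\begin{definition}\label{defsparse}
A \emph{stopping function} is a bounded function $\rho:\R^d\to[0,\infty)$ with Lipschitz constant at most $1/10$. A decreasing sequence $(\rho_j)_{j\ge0}$ of stopping functions is \emph{sparse} if the sets $\Omega_j=\{\rho_j>0\}$ satisfy
\begin{align}
\mu(B(x,r)\cap\Omega_{j+1})&\le2^{-n-2}\mu(B(x,2r))&&\text{for } x\in\R^d,\ r\ge\rho_j(x),\tag{S1}\label{S1}\\
\delta(x;\rho_{j+1}(x),\rho_j(x))&\ge2&&\text{for }x\in\Omega_{j+1}.\tag{S2}\label{S2}
\end{align}
\end{definition}

By \eqref{S2} and Lemma \ref{basic}, $\rho_{j+1}\le e^{-2}\rho_j$. We will also need a smooth version of $G_\rho$. With $\phi(t)=\min(1,(2-t)_+)$, let
\[
\widetilde G_\rho(x,y)=\gamma_{\rho(x)}(x,|x-y|)\,\phi\big(|x-y|/\rho(x)\big),
\]
which is understood as $0$ when $\rho(x)=0$. Note that $G_\rho\le\widetilde G_\rho\le2^nG_{2\rho}$.

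\begin{lemma}\label{kernels}
\begin{enumerate}
\item Every Borel kernel with $|K|\le G_R$ defines a Calder\'on--Zygmund operator with $\|T\|_{\CZ}\lesssim1$.
\item The kernels $\widetilde G_R$ are standard with $\alpha=1$ and uniform constants. The same holds for $\sum_j\widetilde G_{\rho_j}$ when $(\rho_j)$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the size bound is clear and the $L^2$ bound is Lemma \ref{basic}(3). By stability, each of the four kernel values in the $k$th term of \eqref{horm} is $\lesssim\gamma_R(x,2^{k-1}r)$, and they vanish unless $2^{k-1}r<R$. So \eqref{horm} also follows from Lemma \ref{basic}(3).

For (2), let $\rho$ be a stopping function. By Lemma \ref{basic}(1), $\widetilde G_\rho$ is locally Lipschitz off the diagonal, and almost everywhere
\[
|x-y|^n\widetilde G_\rho(x,y)+|x-y|^{n+1}|\nabla\widetilde G_\rho(x,y)|\lesssim e^{-n\delta(x;|x-y|,\rho(x))}\1_{\{|x-y|\le2\rho(x)\}}\lesssim1.
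\]
For a sparse sequence, let $j_0$ be the last index with $|x-y|\le2\rho_{j_0}(x)$. By \eqref{S2}, we have $\delta(x;|x-y|,\rho_j(x))\ge2(j_0-j)-\log2$ for $j\le j_0$. The bounds can therefore be summed over $j$.
\end{proof}

For each $k\in\Z$ fix a maximal $2^{k-2}$-separated subset of $X$, and consider the balls of radius $2^k$ centered at its points. Let $\mc B$ be the family of all these balls. Every $z\in X$ lies in $\frac14B$ for some $B\in\mc B$ of any prescribed radius $2^k$. For fixed radius and fixed $L$, the dilates $LB$ have bounded overlap.

Given a stopping function $\rho$, call $B\in\mc B$ \emph{$\rho$-small} if $r_B\le\rho(c_B)/4$. The Lipschitz condition gives three facts.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is $\rho$-small and $y\in2B$, then $|\rho(y)-\rho(c_B)|\le\rho(c_B)/20$, and so $r_B\le\frac5{19}\rho(y)$.
\item If a $\rho$-small ball $B$ meets $B(x,r)$, where $r\ge\rho(x)$, then $2B\subset B(x,2r)$.
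\item If $z\in X$ and $2^k\le\rho(z)/8$, then $z\in\frac14B$ for some $\rho$-small ball $B$ of radius $2^k$.
\end{enumerate}

The next lemma takes the place of the selection of maximal stopping cubes.

\begin{lemma}\label{stop}
There is $A_0=A_0(n)$ with the following property. Let $\rho$ be a stopping function and $F\subset\R^d$. Then there is a stopping function $\rho'\le\rho$ such that $\{\rho'>0\}\subset F$ and the pair $(\rho,\rho')$ satisfies \eqref{S2}. Moreover, if $\eps>0$, $\rho'(x)\le\eps<\rho(x)$ and $\delta(x;\eps,\rho(x))>A_0$, then there is a point $z\notin F$ with
\[
|x-z|<20\eps,\qquad 2\eps<\rho(z),\qquad\tfrac12\rho(x)\le\rho(z)\le2\rho(x).
\]
\end{lemma}

\begin{proof}
If $z\in F$, $\rho(z)>0$ and $\delta(z;0,\rho(z))>2$, choose $r(z)\in(0,\rho(z))$ with $\delta(z;r(z),\rho(z))=2$. In all other cases set $r(z)=0$. Define
\[
\rho'(x)=\inf_{z\in\R^d}\big(r(z)+|x-z|/10\big).
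\]
This is a stopping function with $\rho'\le r\le\rho$. If $\rho'(x)>0$, then $r(x)>0$. Hence $x\in F$ and $\delta(x;\rho'(x),\rho(x))\ge2$.

Let $x$ and $\eps$ be as in the statement. There is $z$ with $r(z)<2\eps$ and $|x-z|<20\eps$. If $A_0\ge5$, then $\eps<\rho(x)/100$, which gives the claims about $\rho(z)$. By stability, $\delta(z;2\eps,\rho(z))\ge A_0-C>2$ once $A_0$ is large. If $z$ were in $F$, this would force $r(z)>2\eps$. So $z\notin F$.
\end{proof}

We quote one result about singular integrals. For standard kernels it is due to Nazarov, Treil and Volberg \cite{NTV98}. For kernels satisfying the size bound and H\"ormander's integral condition, which \eqref{horm} implies, it is \cite[Theorem 1.1]{LMY}.

\begin{theorem}[\cite{NTV98,LMY}]\label{weak}
For every Calder\'on--Zygmund operator, $\|T^\sharp\|_{L^1(\mu)\to L^{1,\infty}(\mu)}\lesssim\|T\|_{\CZ}$.
\end{theorem}

The centered maximal operator $Mf(z)=\sup_r\ang{|f|}_{B(z,r)}$, $z\in X$, is also of weak type $(1,1)$, by the Besicovitch covering theorem.

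We now prove the recursive step. The scheme of the recursion comes from Lacey \cite{Lac} and Lerner \cite{Ler}, and truncation along Lipschitz functions comes from \cite{NTV02}. Treating a finite dimensional space of functions at once is the idea behind convex body domination \cite{NPTV}. The new point is that we apply the weak type bound at all the scales of a window, and then average the results with the densities as weights.

\begin{proposition}\label{step}
Let $\|T\|_{\CZ}\le1$, let $E$ be as in Theorem \ref{thmA}, and let $\rho$ be a stopping function. There is a stopping function $\rho'\le\rho$ such that $(\rho,\rho')$ satisfies \eqref{S1} and \eqref{S2}, and
\[
|T_{\eps,\rho(x)}f(x)|\lesssim m^2G_\rho|f|(x)\qquad\text{for } f\in E,\ \eps>0,\ \rho'(x)\le\eps<\rho(x).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the window.} By stability and (a), there is $C_1$ such that $\delta(c_B;r_B,\rho(c_B))$ and $\delta(y;r_B,\rho(y))$ differ by at most $C_1$ whenever $B$ is $\rho$-small and $y\in B$. Put $A=2\cdot4^n+\log32$, and let
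\[
\mc W=\{B\text{ $\rho$-small}:\ \delta(c_B;r_B,\rho(c_B))\le A+C_1\},\qquad\theta_B=\frac{\mu(B)}{r_B^n}.
\]
Suppose $x\in B\in\mc W$. Then $B\subset B(x,2r_B)\subset B(x,\rho(x))$ and $\delta(x;r_B,\rho(x))\lesssim1$. Since $\gamma_{\rho(x)}(x,\cdot)$ is nonincreasing,
\begin{equation}\label{win1}
G_\rho(x,y)\gtrsim\max(|x-y|,r_B)^{-n},\qquad0<|x-y|<\rho(x).
\end{equation}
The first sum below is comparable to its largest term, so \eqref{win1} gives, for $x\ne y$,
\begin{equation}\label{win2}
\sum_{B\in\mc W}r_B^{-n}\1_B(x)\1_B(y)\lesssim G_\rho(x,y),\qquad\sum_{B\in\mc W}\theta_B\1_B(x)\lesssim1.
\end{equation}
The second inequality is obtained by integrating the first in $y$.

\emph{Step 2: the exceptional set.} For $B\in\mc W$, choose an Auerbach basis $f_1,\dots,f_{m'}$, with $m'\le m$, of the space $\{f\1_B:f\in E\}\subset L^1(\mu)$. Thus $\|f_i\|_1=1$, and each $f\1_B$ has coefficients of modulus at most $\|f\1_B\|_1$. Let $H_B$ be the set of $z\in B\cap X$ such that $T^\sharp f_i(z)+Mf_i(z)>\lambda/\mu(B)$ for some $i$. Then $\mu(H_B)\lesssim m\lambda^{-1}\mu(B)$, and
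\begin{equation}\label{good}
T^\sharp(f\1_B)(z)+M(f\1_B)(z)\le m\lambda\ang{|f|}_B,\qquad f\in E,\ z\in (B\cap X)\setminus H_B.
\end{equation}
Define
\[
F=(\R^d\setminus X)\cup\Big\{z:\sum_{B\in\mc W}\theta_B\1_{H_B}(z)>1\Big\}.
\]
If $r\ge\rho(x)$, then Chebyshev's inequality, (b) and \eqref{win2} give
\[
\mu(F\cap B(x,r))\lesssim\frac m\lambda\sum_{\substack{B\in\mc W\\B\subset B(x,2r)}}\theta_B\,\mu(B)\lesssim\frac m\lambda\,\mu(B(x,2r)).
\]
Take $\lambda=Cm$ with $C$ large, and let $\rho'$ be given by Lemma \ref{stop}. Then \eqref{S1} and \eqref{S2} hold.

\emph{Step 3: the estimate.} Let $A_1\ge A_0$ be a large constant. If $\delta(x;\eps,\rho(x))\le A_1$, then $|K(x,y)|\le e^{nA_1}G_\rho(x,y)$ for $\eps\le|x-y|<\rho(x)$, and there is nothing to prove.

Otherwise take $z\notin F$ from Lemma \ref{stop}; note that $z\in X$. By stability, we may fix $A_1$ so that $\delta(z;\eps,\rho(z))\ge A+\log100$. Choose $s$ with $\delta(z;s,\rho(z))=A$. Then $100\eps\le s<\rho(z)/32$. For each $k$ with $s\le2^k\le\rho(z)/8$, use (c) to pick a $\rho$-small ball $B_k$ of radius $2^k$ with $z\in\frac14B_k$. These balls belong to $\mc W$. Since $B(z,2^{k-1})\subset B_k$,
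\[
\sum_k\theta_{B_k}\ge4^{-n}\sum_k\delta(z;2^{k-2},2^{k-1})\ge4^{-n}\delta(z;s,\rho(z)/32)\ge2.
\]
Let $\mc G$ consist of those $B_k$ for which $z\notin H_{B_k}$. As $z\notin F$, we have $\sum_{B\in\mc G}\theta_B\ge1$.

Fix $B\in\mc G$. Since $|x-z|<r_B/5$, we have $B(x,\eps)\subset B(x,r_B/2)\subset B\subset B(x,\rho(x))$. By \eqref{win1}, the contribution of $B(x,\rho(x))\setminus B$ to $T_{\eps,\rho(x)}f(x)$ is $\lesssim G_\rho|f|(x)$. For the contribution of $h=f\1_B$, we split the integral according to whether $|y-z|\ge40\eps$. Its modulus is at most
\[
T^\sharp h(z)+\int_{|y-z|\ge40\eps}|K(x,y)-K(z,y)||h(y)|\,d\mu(y)+\eps^{-n}\int_{B(z,40\eps)}|h|\,d\mu.
\]
The last two terms are $\lesssim Mh(z)$, by \eqref{horm} and \eqref{growth}. So \eqref{good} yields
\[
|T_{\eps,\rho(x)}f(x)|\lesssim G_\rho|f|(x)+m^2\ang{|f|}_B,\qquad B\in\mc G.
\]
Average this over $B\in\mc G$ with the weights $\theta_B$, whose sum is at least $1$. The proof is complete, because by \eqref{win2}
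\[
\sum_{B\in\mc G}\theta_B\ang{|f|}_B=\sum_{B\in\mc G}r_B^{-n}\int_B|f|\,d\mu\lesssim G_\rho|f|(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{dom}]
Normalize $\|T\|_{\CZ}=1$, and iterate Proposition \ref{step} starting from $\rho_0\equiv R_0$. Let $0<\eps<R_0$. Since $\rho_j\le e^{-2j}R_0$, there is $l$ with $\rho_{l+1}(x)\le\eps<\rho_l(x)$. Then
\[
T_{\eps,R_0}f(x)=\sum_{j<l}T_{\rho_{j+1}(x),\rho_j(x)}f(x)+T_{\eps,\rho_l(x)}f(x),
\]
and the proposition applies to each term. Finally, $T_{\eps,R}=T_{\eps,R_0}-T_{R,R_0}$.
\end{proof}

\section{Weighted inequalities for singular integrals and commutators}\label{sec3}

We treat weights and symbols together, through the following notion.

\begin{definition}
A Borel function $\omega:\R^d\times\R^d\to[0,\infty)$ is \emph{submultiplicative} if $\omega(x,y)\le\omega(x,z)\,\omega(z,y)$ for all $x,y,z$.
\end{definition}

Examples are $\|V(x)V(y)^{-1}\|$, for a function $V$ with values in the invertible matrices, and $1+|b(x)-b(y)|$. Products of submultiplicative functions are submultiplicative.

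\subsection{Sparse operators: decay and weighted inequalities}

In this subsection $1<p<\infty$, the function $\omega$ is submultiplicative, $\kappa=1+[\omega]_p$ is finite, and $(\rho_j)$ is sparse. We first note that
\begin{equation}\label{lip}
\|\omega G_\sigma\|_{p\to p}\lesssim\kappa\qquad\text{if $\sigma\ge0$ has Lipschitz constant at most $1/2$}.
\end{equation}
Indeed, let $F_k=\{2^{k-1}<\sigma\le2^k\}$. For $x\in F_k$ we have $G_\sigma(x,\cdot)\le2^nG_{2^k}(x,\cdot)$, and $G_\sigma(x,\cdot)$ vanishes outside $F_{k-1}\cup F_k\cup F_{k+1}$. Summing $p$th powers over $k$ gives \eqref{lip}.

The next lemma is our substitute for the reverse H\"older inequality. Its proof is a hole-filling argument.

\begin{lemma}\label{decay}
There is $c=c(n,d,p)>0$ such that, for all $j,l\ge0$,
\[
\|\1_{\Omega_{j+l}}\,\omega G_{3\rho_j}\|_{p\to p}\lesssim\kappa\, e^{-cl/\kappa^{p}},\qquad
\|\omega G_{2\rho_j}\,\1_{\Omega_{j+l}}\|_{p\to p}\lesssim\kappa\, e^{-cl/\kappa^{p'}}.
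\]
\end{lemma}

\begin{proof}
\emph{Step 1: the holes carry mass.} Let $D_i=\Omega_i\setminus\Omega_{i+2}$. We claim that
\begin{equation}\label{hole}
G_{\rho_i}\1_{D_i}(x)\gtrsim1,\qquad x\in\Omega_{i+1}.
\end{equation}
Write $R=\rho_i(x)$, and note that $B(x,R)\subset\Omega_i$. By \eqref{S2} there is $s\ge\rho_{i+1}(x)$ with $\delta(x;s,R)=2$. For $0<|x-z|<R$,
\[
G_R(x,z)\ge e^{-2n}\max(|x-z|,s)^{-n}\ge ne^{-2n}\int_s^R\1_{\{|x-z|<r\}}\frac{dr}{r^{n+1}}.
\]
Integrate over $z\in D_i$, and use \eqref{S1} with the index $i+1$. The left side of \eqref{hole} is then at least $ne^{-2n}$ times
\[
\int_s^R\big(\mu(B(x,r))-2^{-n-2}\mu(B(x,2r))\big)\frac{dr}{r^{n+1}}=2-\tfrac14\delta(x;2s,2R)\ge1.
\]

\emph{Step 2: a Harnack inequality.} Fix $j$, and fix $f\ge0$ with $\|f\|_p=1$. For $i\ge j$ put $R_i=3\rho_j+2\rho_i$ and
\[
h_i(x)=\int_{0<|x-y|<R_i(x)}\omega(x,y)\,\gamma_{\rho_j(x)}(x,|x-y|)\,f(y)\,d\mu(y).
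\]
The functions $h_i$ decrease with $i$, and $(\omega G_{3\rho_j})f\le h_i\le5^n(\omega G_{5\rho_j})f$. We claim that
\begin{equation}\label{harnack}
h_{i+2}(x)\le C\,\omega(x,z)\,h_i(z)+e^{-2n(i-j)}(\omega G_{\rho_i})f(x),\qquad x\in\Omega_{i+2},\ |z-x|<\rho_i(x).
\end{equation}
If $|x-y|<\rho_i(x)$, then \eqref{S2} gives $\gamma_{\rho_j(x)}(x,|x-y|)\le e^{-2n(i-j)}G_{\rho_i}(x,y)$. These $y$ account for the last term.

Now let $\rho_i(x)\le|x-y|<R_{i+2}(x)$. The Lipschitz bounds and $\rho_{i+2}\le e^{-4}\rho_i$ give
\[
0<|z-y|<3\rho_j(z)+\big(\tfrac3{10}+2e^{-4}+1\big)\rho_i(x)\le3\rho_j(z)+2\rho_i(z)=R_i(z).
\]
Also $|z-y|\le2|x-y|$. By stability and monotonicity,
\[
\gamma_{\rho_j(x)}(x,|x-y|)\lesssim\gamma_{\rho_j(z)}(z,2|x-y|)\le\gamma_{\rho_j(z)}(z,|z-y|).
\]
Since $\omega(x,y)\le\omega(x,z)\omega(z,y)$, this proves \eqref{harnack}.

\emph{Step 3: filling the holes.} Integrate \eqref{harnack} against $G_{\rho_i}(x,z)\1_{D_i}(z)\,d\mu(z)$ and use \eqref{hole}. On $\Omega_{i+2}$ we obtain
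\[
h_{i+2}\lesssim(\omega G_{\rho_i})(h_i\1_{D_i})+e^{-2n(i-j)}(\omega G_{\rho_i})f.
\]
Let $a_i=\int_{\Omega_i}h_i^p\,d\mu$. By \eqref{lip}, $a_i\le a_j\lesssim\kappa^p$. Because $h_{i+2}\le h_i$, we have $\int_{D_i}h_i^p\,d\mu\le a_i-a_{i+2}$. Applying \eqref{lip} again,
\[
a_{i+2}\le H\big(a_i-a_{i+2}+e^{-2np(i-j)}\big),\qquad H=C\kappa^p.
\]
Thus $a_{i+2}\le qa_i+e^{-2np(i-j)}$ with $q=H/(H+1)$. After enlarging $C$ we may assume that $q\ge e^{-2np}$. Iteration then gives $a_{j+2l}\lesssim\kappa^pq^l$, which proves the first estimate.

\emph{Step 4: the dual estimate.} The function $\omega^*(y,x)=\omega(x,y)$ is submultiplicative, and $[\omega^*]_{p'}\sim[\omega]_p$ by Lemma \ref{basic}(2). If $|x-y|<2\rho_j(x)$, then $\frac45\rho_j(x)\le\rho_j(y)\le\frac65\rho_j(x)$. So $G_{2\rho_j}(x,y)\lesssim G_{3\rho_j}(y,x)$ by stability. The second estimate now follows from the first, applied to $\omega^*$ and $p'$.
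\end{proof}

\begin{proposition}\label{sum}
We have $\big\|\sum_{j\ge0}\omega G_{2\rho_j}\big\|_{p\to p}\lesssim\kappa^{p+p'-1}$.
\end{proposition}

\begin{proof}
The kernel $U_j=\omega G_{2\rho_j}$ vanishes outside $\Omega_j\times\Omega_j$. By Lemma \ref{decay}, the set $\bigcap_i\Omega_i$ contributes nothing in either variable. Let $L=\lceil\kappa^p\rceil$ and $L'=\lceil\kappa^{p'}\rceil$. For integers $a,a'\ge0$, put
\[
E_{j,a}=\Omega_{j+aL}\setminus\Omega_{j+(a+1)L},\qquad E'_{j,a'}=\Omega_{j+a'L'}\setminus\Omega_{j+(a'+1)L'}.
\]
Then $\sum_j\1_{E_{j,a}}\le L$ and $\sum_j\1_{E'_{j,a'}}\le L'$. By Lemma \ref{decay}, the operator $\1_{E_{j,a}}U_j\1_{E'_{j,a'}}$ has norm $\lesssim\kappa e^{-c(a+a')/2}$. For $f,g\ge0$, H\"older's inequality in $j$ gives
\begin{align*}
\sum_j\ang{U_jf,g}&\lesssim\kappa\sum_{a,a'}e^{-c(a+a')/2}\sum_j\|f\1_{E'_{j,a'}}\|_p\,\|g\1_{E_{j,a}}\|_{p'}\\
&\lesssim\kappa\,(L')^{1/p}L^{1/p'}\|f\|_p\|g\|_{p'}.
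\end{align*}
Finally, $1+p'/p+p/p'=p+p'-1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thmA}]
The kernel $\sum_j\widetilde G_{\rho_j}$ majorizes $\sum_jG_{\rho_j}$, and it is standard by Lemma \ref{kernels}. It is bounded on $L^2(\mu)$ by Proposition \ref{sum} with $\omega\equiv1$.
\end{proof}

\subsection{Necessary and sufficient conditions}

Let $\Gamma(x,y)=\sum_{i=1}^m\alpha_i(x)\beta_i(y)$, with Borel functions $\alpha_i,\beta_i$. Denote by $T_\Gamma$ the operator with kernel $\Gamma K$.

\begin{theorem}\label{rank}
Let $1<p<\infty$.
\begin{enumerate}
\item If $|\Gamma|\le\omega$ and $\omega$ is submultiplicative, then $\|T_\Gamma^\sharp\|_{p\to p}\lesssim m^2\|T\|_{\CZ}(1+[\omega]_p)^{p+p'-1}$.
\item We have $[\,|\Gamma|\,]_p\lesssim\sup_{\|T\|_{\CZ}\le1}\|T_\Gamma\|_{p\to p}$. If $[\,|\Gamma|\,]_p=\infty$, then $T_\Gamma$ is unbounded for some Calder\'on--Zygmund operator $T$. When $\Gamma\ge0$, both statements hold with standard operators.
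\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume $[\omega]_p<\infty$. Let $f\in L^p(\mu)$, and suppose first that the $\beta_i$ are bounded on $\{f\neq0\}$. Apply Theorem \ref{thmA} to the span $E$ of the functions $\beta_if$. For each $x$, the function $\Gamma(x,\cdot)f$ lies in $E$. Hence the truncations of $T_\Gamma f(x)$ with $R\le R_0$ are
\[
\lesssim m^2\|T\|_{\CZ}\sum_j(\omega G_{\rho_j})|f|(x).
\]
Now use Proposition \ref{sum} and let $R_0\to\infty$.

For general $f\in L^p(\mu)$, note that $|K(x,y)|\le\|T\|_{\CZ}(R/\eps)^nG_R(x,y)$ when $\eps\le|x-y|<R$. So, for almost every $x$, all the truncated integrals converge absolutely. The bound extends to $f$ by dominated convergence and Fatou's lemma.

(2) By Lemma \ref{kernels}, $K=\overline{\sgn\Gamma}\,G_R$ defines an operator with $\|T\|_{\CZ}\lesssim1$, and $\Gamma K=|\Gamma|G_R$. The inequality follows by monotone convergence. If $[\,|\Gamma|\,]_p=\infty$, choose $R_i$ with $\||\Gamma|G_{R_i}\|_{p\to p}\ge4^i$, and take $K=\overline{\sgn\Gamma}\sum_{i\ge1}2^{-i}G_{R_i}$. When $\Gamma\ge0$, use $\widetilde G_R$ in place of $\overline{\sgn\Gamma}\,G_R$.
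\end{proof}

The next proposition compares $[\omega]_p$ with conditions on single balls. Its two bounds are comparable when $\mu(B)\sim r_B^n$, and in that case our conditions reduce to the classical ones.

\begin{proposition}\label{balls}
Let $\omega\ge0$ be any kernel, and let $\Lambda\ge1$. With suprema over balls centered in $X$,
\[
\sup_B\frac{\|\1_B\,\omega\,\1_B\|_{p\to p}}{r_B^n}\lesssim[\omega]_p\lesssim_\Lambda\sup_B\frac{\|\1_B\,\omega\,\1_B\|_{p\to p}}{\mu(\Lambda B)}.
\]
\end{proposition}

\begin{proof}
The first inequality holds because $G_{2r_B}\ge(2r_B)^{-n}$ almost everywhere on $B\times B$. For the second, let the right-hand supremum equal $1$. If $x,y\in X$ and $0<|x-y|<R$, there is $B\in\mc B$ with $x\in\frac14B$ and $2|x-y|\le r_B<4|x-y|$. Then $y\in B$, and $G_R(x,y)\lesssim\gamma_R(c_B,r_B)$ by stability. So, for $f,g\ge0$,
\[
\ang{(\omega G_R)f,g}\lesssim\sum_{B\in\mc B,\ r_B<4R}\gamma_R(c_B,r_B)\,\mu(\Lambda B)\,\|f\1_B\|_p\|g\1_B\|_{p'}.
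\]
By stability and Lemma \ref{basic}(3), $\sum_{r_B<4R}\gamma_R(c_B,r_B)\mu(\Lambda B)\1_B\lesssim_\Lambda1$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Each entry $\Gamma$ of the matrix $W(x)^{1/p}W(y)^{-1/p}$ is a sum of $m$ products. It is bounded by the norm $\omega$ of this matrix, which is submultiplicative. Conversely, $\omega$ is at most the sum of the moduli of the entries. So Theorem \ref{rank} gives the equivalence and both estimates. For $m=1$ we have $\Gamma\ge0$, so standard operators suffice and the class is $Z_p$.

By Proposition \ref{balls} and H\"older's inequality, $[W]_p\lesssim[W]_{A_p}^{1/p}$, where
\[
[W]_{A_p}=\sup_B\frac1{\mu(B)}\int_B\Big(\frac1{\mu(B)}\int_B\omega(x,y)^{p'}d\mu(y)\Big)^{p-1}d\mu(x).
\]
For Lebesgue measure on $\R$ there are $2\times2$ weights of arbitrarily large characteristic for which the Hilbert transform has norm $\gtrsim[W]_{A_p}^{(p+p'-1)/p}$. This is proved in \cite{DPTV} for $p=2$, and in \cite{JQWX} for all $p$. Hence the exponent is sharp.
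\end{proof}

For commutators we encode the symbol in a triangular matrix weight, a device used for Lebesgue measure in \cite{IPT}.

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Gamma(x,y)=v(x)^{1/p}(b(x)-b(y))u(y)^{-1/p}$. Necessity and the lower bound are Theorem \ref{rank}(2). For the upper bound we may assume that $0<\|b\|_{\BMO_p^G(u,v)}<\infty$. Put $\kappa=1+[u]_p+[v]_p$, $t=\|b\|_{\BMO^G_p(u,v)}/\kappa$, and
\[
V=\begin{pmatrix}v^{1/p}&v^{1/p}b/t\\0&u^{1/p}\end{pmatrix},\qquad
V(x)V(y)^{-1}=\begin{pmatrix}(v(x)/v(y))^{1/p}&\Gamma(x,y)/t\\0&(u(x)/u(y))^{1/p}\end{pmatrix}.
\]
Then $\omega=\|V(x)V(y)^{-1}\|$ satisfies $|\Gamma|/t\le\omega$ and $[\omega]_p\le2\kappa$. Theorem \ref{rank}(1) gives $\|T_\Gamma^\sharp\|_{p\to p}\lesssim t\kappa^{p+p'-1}\|T\|_{\CZ}$, as claimed.

Next let $q=\max(p,p')$, $b\in\BMO^q_\Lambda(\mu)$ and $\omega=|b(x)-b(y)|$. By the triangle inequality and H\"older's inequality,
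\[
\|\1_B\,\omega\,\1_B\|_{p\to p}\le2\|(b-\ang b_B)\1_B\|_q\,\mu(B)^{1/q'}\le C\mu(\Lambda B).
\]
So $b\in\BMO_p^G(\mu)$ by Proposition \ref{balls}. The dependence on $p$ is shown in the following example.
\end{proof}

\begin{example}\label{disc}
Let $d=2$ and $n=1$, and let $\mu$ be normalized area measure on the unit disc. Then $\delta(x;r,R)\le2$. Hence $G_R(x,y)\sim|x-y|^{-1}\1_{\{|x-y|<R\}}$, and the Cauchy transform is a Calder\'on--Zygmund operator. We claim that, modulo constants,
\[
\RBMO(\mu)=L^\infty(\mu),\qquad\BMO^G_p(\mu)=L^{q}(\mu)\quad\text{for }p\ne2,\ q=\max(p,p').
\]
The first identity follows from \eqref{rbmo} below and Lebesgue differentiation.

For the second, the kernel $|b(x)-b(y)|/|x-y|$ is symmetric, so we may work on $L^q$. Applying it to the constant $1$ shows that $b\in L^q$ is necessary. Conversely, let $b\in L^q$ and let $I$ have kernel $|x-y|^{-1}$. Since $q>2$, $I$ maps $L^q$ to $L^\infty$, so $|b|I$ is bounded on $L^q$. It is also bounded on $L^{q'}$, by the Hardy--Littlewood--Sobolev inequality and because $b\in L^2$. By duality $I|b|$ is bounded on $L^q$, and the claim follows.

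In particular, $b(z)=\log|z|$ has bounded commutators on every $L^p(\mu)$, $1<p<\infty$, although $b\notin\RBMO(\mu)$.
\end{example}

We close the section with what can be said when only standard kernels are allowed. The commutator of order $k$ has kernel $(b(x)-b(y))^kK(x,y)$.

\begin{proposition}\label{standard}
Let $1<p<\infty$, $w\in Z_p$, and let $b$ be real valued.
\begin{enumerate}
\item The commutators of order $k$ of all Calder\'on--Zygmund operators are bounded on $L^p(w)$ if and only if the kernels $|b(x)-b(y)|^kG_R(x,y)$ are bounded on $L^p(w)$, uniformly in $R$. For even $k$, it is enough to assume boundedness for all standard operators.
\item With $\psi(s)=s/\log^2(e+s)$,
\[
\big\|\psi(|b(x)-b(y)|)G_R\big\|_{L^p(w)\to L^p(w)}\lesssim[w]_p+\big\|[b,\widetilde G_R]\big\|_{L^p(w)\to L^p(w)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply Theorem \ref{rank} with
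\[
\Gamma=(b(x)-b(y))^k\Big(\frac{w(x)}{w(y)}\Big)^{1/p},\qquad\omega=(1+|b(x)-b(y)|)^k\Big(\frac{w(x)}{w(y)}\Big)^{1/p}.
\]
For (2), test on bounded functions with bounded supports on which $b$, $w$ and $1/w$ are bounded. The identity
\[
e^{it(b(x)-b(y))}-1=i\int_0^te^{isb(x)}(b(x)-b(y))e^{-isb(y)}\,ds
\]
shows that the nonnegative kernel $\big(1-\cos t(b(x)-b(y))\big)\widetilde G_R(x,y)$ has norm at most $t\|[b,\widetilde G_R]\|$ on $L^p(w)$. Integrate over $0<t<1$ against $t^{-2}\log^{-2}(e/t)\,dt$. The resulting kernel has norm at most $\|[b,\widetilde G_R]\|$. Where $s=|b(x)-b(y)|\ge2$, the range $1/s\le t\le2/s$ shows that it is $\gtrsim\psi(s)G_R$. Where $s<2$, we have $\psi(s)G_R\le2G_R$.
\end{proof}

\section{RBMO: the converse to the commutator theorem}\label{sec4}

In this section all balls are centered in $X$. A ball is \emph{doubling} if $\mu(2B)\le2^{d+1}\mu(B)$. We recall some facts from \cite[Section 2]{Tol01}; see also \cite{Hyt}. Every ball has arbitrarily large doubling dilates $2^kB$. Almost every point is the center of arbitrarily small doubling balls. Moreover,
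\begin{equation}\label{nondoub}
\delta(c_B;r_B,2^lr_B)\lesssim1\qquad\text{if none of the balls $2B,\dots,2^{l-1}B$ is doubling.}
\end{equation}

\begin{definition}
For $b\in L^1_{\mathrm{loc}}(\mu)$, the norm $\|b\|_{\RBMO}$ is the least $C$ such that, for all doubling balls $B\subset B'$,
\begin{equation}\label{rbmo}
\ang{|b-\ang b_B|}_B\le C,\qquad|\ang b_B-\ang b_{B'}|\le C\big(1+\delta(c_B;r_B,r_{B'})\big).
\end{equation}
\end{definition}

By \cite[Lemmas 2.8, 2.10 and Remark 2.9]{Tol01}, if $\|b\|_{\RBMO}\le1$ then there are numbers $b_B$, one for each ball, such that
\begin{equation}\label{numbers}
\int_B|b-b_B|\,d\mu\lesssim\mu(2B),\qquad|b_B-b_{B'}|\lesssim1+\delta(c_B;r_B,r_{B'})\quad\text{for }B\subset B'.
\end{equation}
Write $b_{x,r}=b_{B(x,r)}$. Comparison with a common larger ball shows that
\begin{equation}\label{near}
|b_{x,r}-b_{y,r'}|\lesssim_L1\qquad\text{if }|x-y|\le Lr\text{ and }r'/r\in[1/L,L].
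\end{equation}

\subsection{Weighted boundedness of $[b,T]$: sufficiency}

We need a sparse form of the John--Nirenberg inequality.

\begin{lemma}\label{JN}
Let $\|b\|_{\RBMO}\le1$ and $R>0$. There is a sparse sequence with $\rho_0\equiv R$ such that
\[
|b(x)-b_{x,R}|\lesssim\mc N(x):=\sum_{j\ge0}\1_{\Omega_j}(x)\qquad\text{for almost every }x.
\]
\end{lemma}

\begin{proof}
Given a stopping function $\rho$, let $\mc V$ be the family of $\rho$-small balls with $r_B\ge\rho(c_B)/32$. By (a), the balls $2B$ with $B\in\mc V$ have bounded overlap. Set
\[
F=(\R^d\setminus X)\cup\bigcup_{B\in\mc V}\big\{z\in B\cap X:M((b-b_B)\1_B)(z)>\lambda\big\}.
\]
By \eqref{numbers} and (b), $\mu(F\cap B(x,r))\lesssim\lambda^{-1}\mu(B(x,2r))$ for $r\ge\rho(x)$. Fix $\lambda$ large. The function $\rho'$ from Lemma \ref{stop} then satisfies \eqref{S1} and \eqref{S2}.

We claim that
\begin{equation}\label{claimJN}
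|b_{z,r}-b_{z,\rho(z)}|\lesssim1\qquad\text{for }z\notin F,\ 0<r<\rho(z).
\end{equation}
By (c) there is $B\in\mc V$ with $z\in\frac14B$, and $|b_B-b_{z,\rho(z)}|\lesssim1$ by \eqref{near}. Let $r'$ be the first of the radii $r,2r,4r,\dots$ for which $r'>r_B/2$ or $B(z,r')$ is doubling. By \eqref{nondoub} and \eqref{numbers}, $|b_{z,r}-b_{z,r'}|\lesssim1$. If $r'>r_B/2$, then $r'\sim\rho(z)$ and \eqref{claimJN} follows. Otherwise $B(z,r')$ is a doubling ball inside $B$, and
\[
|b_{z,r'}-b_B|\le\ang{|b-b_{z,r'}|}_{B(z,r')}+\ang{|b-b_B|}_{B(z,r')}\lesssim1+\lambda.
\]
This proves \eqref{claimJN}.

It follows that
\[
|b_{x,\eps}-b_{x,\rho(x)}|\lesssim1\qquad\text{for }x\in X,\ \eps>0,\ \rho'(x)\le\eps<\rho(x).
\]
Indeed, if $\delta(x;\eps,\rho(x))\le A_0$, use \eqref{numbers}. Otherwise apply \eqref{claimJN} at the point $z$ given by Lemma \ref{stop}, together with \eqref{near}.

Iterate the construction starting from $\rho_0\equiv R$. Telescoping gives $|b_{x,\eps}-b_{x,R}|\lesssim\mc N(x)$ for all $0<\eps<R$. Finally, let $\eps\to0$ along doubling balls, and use \eqref{numbers} and Lebesgue differentiation.
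\end{proof}

\begin{theorem}\label{suff}
Let $1<p<\infty$, $w\in Z_p$ and $b\in\RBMO(\mu)$. For every Calder\'on--Zygmund operator $S$,
\[
\|[b,S]\|_{L^p(w)\to L^p(w)}\lesssim\|S\|_{\CZ}\,(1+[w]_p)^{p+p'+\max(p,p')-1}\|b\|_{\RBMO}.
\]
\end{theorem}

\begin{proof}
Normalize $\|b\|_{\RBMO}=1$. Let $\kappa=1+[w]_p$ and $\omega=(w(x)/w(y))^{1/p}$. Fix $R$, and take the sequence from Lemma \ref{JN}. Since $\mc N\ge1$, that lemma and \eqref{near} give $|b(x)-b(y)|\lesssim\mc N(x)+\mc N(y)$ for almost all pairs with $|x-y|<R$. By Lemma \ref{decay},
\[
\big\||b(x)-b(y)|\,\omega G_R\big\|_{p\to p}\lesssim\sum_{l\ge0}\big(\|\1_{\Omega_l}\omega G_{\rho_0}\|_{p\to p}+\|\omega G_{\rho_0}\1_{\Omega_l}\|_{p\to p}\big)\lesssim\kappa^{1+\max(p,p')}.
\]
Now apply Theorem \ref{thmC} with $u=v=w$.
\end{proof}

\subsection{Weighted boundedness of $[b,T]$: necessity}

Fix a non-degenerate $T$, an exponent $1<p<\infty$ and a symbol $b\in L^1_{\mathrm{loc}}(\mu)$. From now on constants may also depend on $T$. We use only the action of the commutator off the support. Let
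\[
\Com(w)=\sup\Big|\iint(b(x)-b(y))K_\nu(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)\Big|.
\]
The supremum is over $\nu$ and over bounded $f,g$ with disjoint compact supports such that $\|f\|_{L^p(w)}\le1$ and $\|g\|_{L^{p'}(w^{1-p'})}\le1$. Clearly $\Com(w)\le\|[b,T]\|_{L^p(w)\to L^p(w)}$.

Choose $0<\tau\le1/10$ with the following property. For distinct $x_0,y_0\in X$ and $D=|x_0-y_0|$, there is $\nu$ such that
\begin{equation}\label{nondeg}
|K_\nu(x_0,y_0)|\gtrsim D^{-n},\qquad|K_\nu(x,y)-K_\nu(x_0,y_0)|\le\tfrac16|K_\nu(x_0,y_0)|
\end{equation}
whenever $|x-x_0|,|y-y_0|<\tau D$. This is possible because the kernels are standard and non-degenerate.

Unweighted testing on two balls loses a factor given by their densities. The next lemma recovers this factor with a weight that concentrates on one ball, while the dual weight concentrates on the other. It is built from two $A_1$-type weights, as in the Jones factorization.

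\begin{lemma}\label{pair}
Let $Q,Q'$ be balls with $r_Q,r_{Q'}\le\tau D$, where $D=|c_Q-c_{Q'}|$. Suppose that $\delta(c_Q;r_Q,D)\le A$ and $\delta(c_{Q'};r_{Q'},D)\le A$. Then there is a weight $w$ with $[w]_p\lesssim1+A$ such that
\[
I:=\int_Q\int_{Q'}|b(x)-b(y)|\,d\mu(y)\,d\mu(x)\lesssim\Com(w)\,\mu(2Q)\,\mu(2Q').
\]
\end{lemma}

\begin{proof}
\emph{The weight.} Put
\[
\Phi(x)=\min\big(D,\ \mu(2Q)^{1/n}+\dist(x,Q)\big),\qquad v=\Phi^{-n}.
\]
Then $\Phi$ is $1$-Lipschitz. We have $v=1/\mu(2Q)$ on $Q$, and $v\sim D^{-n}$ on $Q'$. If $x\notin2Q$ and $\Phi(x)<D$, then $|x-c_Q|/2\le\Phi(x)<D$. Therefore
\[
\int_{\{\Phi<D\}}v\,d\mu\le1+2^n\int_{2r_Q\le|x-c_Q|<2D}\frac{d\mu(x)}{|x-c_Q|^n}\lesssim1+A.
\]
We claim that $G_Rv\lesssim(1+A)v$ for all $R$. In the integral $G_Rv(x)$, the points with $\Phi(y)\ge\Phi(x)/2$ contribute at most $2^nv(x)G_R1(x)$. The remaining points satisfy $\Phi(y)<D$ and $|x-y|>\Phi(x)/2$, so that $G_R(x,y)\le2^nv(x)$. This proves the claim. By Lemma \ref{basic}(2), it also holds for the transpose of $G_R$.

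Define $v'$ in the same way from $Q'$, and set $w=v\,(v')^{1-p}$. For $f\ge0$, H\"older's inequality gives
\[
(G_Rf)^pw\le(G_Rv')^{p-1}\,G_R\big(f^p(v')^{1-p}\big)\,w\lesssim(1+A)^{p-1}\,G_R\big(f^p(v')^{1-p}\big)\,v.
\]
Integrating and using the claim for $v$, we get $[w]_p\lesssim1+A$.

Let $|f|\le\1_{Q'}$ and $|g|\le\1_Q$. Since $w^{1-p'}=v^{1-p'}v'$,
\[
\|f\|_{L^p(w)}^p\lesssim D^{-n}\mu(2Q')^p,\qquad\|g\|_{L^{p'}(w^{1-p'})}^{p'}\lesssim D^{-n}\mu(2Q)^{p'}.
\]
Hence
\begin{equation}\label{test}
\Big|\iint(b(x)-b(y))K_\nu(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x)\Big|\lesssim\Com(w)D^{-n}\mu(2Q)\mu(2Q').
\end{equation}

\emph{The test functions.} Put
\[
I_1=\mu(Q')\int_Q|b-\ang b_{Q'}|\,d\mu,\qquad I_2=\mu(Q)\int_{Q'}|b-\ang b_Q|\,d\mu.
\]
The triangle inequality gives $I\le I_1+2I_2$, so one of $I_1,I_2$ is at least $I/3$. Each of them equals $|\iint(b(x)-b(y))f(y)g(x)\,d\mu\,d\mu|$ for admissible $f,g$. For $I_1$, take $f=\1_{Q'}$ and $g=\overline{\sgn(b-\ang b_{Q'})}\1_Q$; the choice for $I_2$ is symmetric. By \eqref{nondeg}, for a suitable $\nu$ the left side of \eqref{test} is then at least
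\[
|K_\nu(c_Q,c_{Q'})|\,(I/3-I/6)\gtrsim D^{-n}I.\qedhere
\]
\end{proof}

\begin{theorem}\label{nec}
There is $C_0=C_0(n,d,p,T)$ such that $\|b\|_{\RBMO}\lesssim\sup_{[w]_p\le C_0}\Com(w)$.
\end{theorem}

\begin{proof}
Let $A_2=A_2(n,d)$ be a large constant, fixed below. We first show that, if $C_0$ is large and $\Com$ denotes the supremum in the statement, then
\begin{equation}\label{double}
\int_B\int_{B'}|b(x)-b(y)|\,d\mu(y)\,d\mu(x)\lesssim\Com\,\mu(2B)\,\mu(2B')
\end{equation}
for all balls $B\subset B'$ with $\delta(c_B;r_B,r_{B'})\le A_2$.

For distinct $x\in B\cap X$ and $y\in B'\cap X$, let $t=\tau|x-y|/20$. Choose $Q,Q'\in\mc B$ with $x\in Q$, $y\in Q'$ and
\[
\tfrac12\min(t,r_B/3)<r_Q\le\min(t,r_B/3),\qquad t/2<r_{Q'}\le t.
\]
Then $2Q\subset2B$ and $2Q'\subset2B'$. The distance $D=|c_Q-c_{Q'}|$ lies between $|x-y|/2$ and $2|x-y|$, and both radii are at most $\tau D$. We have $r_{Q'}\sim D$. For $Q$, either $r_Q\sim D$, or $r_Q\sim r_B$ and $D\le4r_{B'}$. By stability, Lemma \ref{pair} applies to $(Q,Q')$ with $A\lesssim1+A_2$. We choose $C_0$ accordingly.

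The selected products $Q\times Q'$ cover almost all of $B\times B'$, because $\mu$ has no atoms. The products $2Q\times2Q'$ have bounded overlap. Indeed, any $(x',y')\in2Q\times2Q'$ has $|x'-y'|\sim D$, and this determines both radii up to a bounded factor. Summing the estimates of Lemma \ref{pair} over the distinct pairs gives \eqref{double}.

For doubling balls, \eqref{double} gives the first condition in \eqref{rbmo}. It also gives
\begin{equation}\label{link}
|\ang b_B-\ang b_{B'}|\lesssim\Com\qquad\text{if }B\subset B'\text{ are doubling and }\delta(c_B;r_B,r_{B'})\le A_2.
\end{equation}
Now let $B\subset B'$ be arbitrary doubling balls. Let $B''$ be the smallest doubling ball of the form $2^kB$ with radius at least $2r_{B'}$. Then $B'\subset B''$, and $\delta(c_{B'};r_{B'},r_{B''})\lesssim1$ by \eqref{nondoub} and stability. By \eqref{nondoub} again, $\delta$ is $O(1)$ between consecutive doubling balls of the sequence $2^kB$. So we can join $B$ to $B''$ by a chain of such balls in which every link has $\delta\lesssim1$, and every link but the last has $\delta\ge1$. The chain has $\lesssim1+\delta(c_B;r_B,r_{B'})$ links.

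Fix $A_2$ so that \eqref{link} applies to each link and to the pair $B'\subset B''$. Adding these estimates gives the second condition in \eqref{rbmo}.
\end{proof}

\subsection{Proofs of Theorem \ref{thmD} and Corollary \ref{corE}}

Condition (3) of Theorem \ref{thmD} assumes no uniformity in the weight. The following lemma supplies it.

\begin{lemma}\label{unif}
Let $\mc K=\{w:[w]_p\le C_0\}$. If $\Com(w)<\infty$ for every $w\in\mc K$, then $\sup_{w\in\mc K}\Com(w)<\infty$.
\end{lemma}

\begin{proof}
The set $\mc K$ is closed under positive multiples and under sums. By duality, it is also closed under
\[
w\wedge w':=\big(w^{1-p'}+(w')^{1-p'}\big)^{1-p}\le\min(w,w').
\]
By Fatou's lemma, it contains every almost everywhere limit of its members that is finite and positive. For a ball $B$ and $w\in\mc K$, the first inequality of Proposition \ref{balls} gives
\[
w(B)^{1/p}\,w^{1-p'}(B)^{1/p'}\lesssim C_0r_B^n.
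\]
Multiplying $w$ by a constant does not change $\Com(w)$. So we can normalize it to satisfy $w(B)+w^{1-p'}(B)\le C_B$, with $C_B$ independent of $w$.

Suppose that $\Com$ is unbounded on $\mc K$. Starting from any $w_0\in\mc K$, we construct weights $w_i\in\mc K$ and test pairs $(f_i,g_i)$ for $i\ge1$. At stage $i$, take a ball $B_i\supset B(0,i)$ that contains the supports of all earlier pairs. Choose $0<\eps_i<1$ so small that
\[
\big(\eps_i+\eps_i^{p'-1}\big)\,C_{B_i}\Big(1+\sum_{1\le j<i}\big(\|f_j\|_\infty^p+\|g_j\|_\infty^{p'}\big)\Big)\le2^{-i}.
\]
Take $v_i\in\mc K$, normalized on $B_i$, with $\Com(v_i)>i\,(2/\eps_i^2)^{1/p}$. Put
\[
w_i=\eps_iv_i+\big(w_{i-1}\wedge\eps_i^{-1}v_i\big)\in\mc K.
\]
Since $\eps_iv_i\le w_i\le2\eps_i^{-1}v_i$, we have $\Com(w_i)>i$. Let $(f_i,g_i)$ be a pair that witnesses this. By construction,
\[
w_i\le w_{i-1}+\eps_iv_i,\qquad w_i^{1-p'}\le w_{i-1}^{1-p'}+\eps_i^{p'-1}v_i^{1-p'}.
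\]
The added terms are summable in $L^1_{\mathrm{loc}}(\mu)$. Hence both $w_i$ and $w_i^{1-p'}$ converge almost everywhere to finite limits, and $w=\lim_iw_i$ belongs to $\mc K$. The same two inequalities give $\|f_j\|_{L^p(w)}^p\le2$ and $\|g_j\|_{L^{p'}(w^{1-p'})}^{p'}\le2$ for every $j$. So $\Com(w)\ge j/2$ for every $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Theorem \ref{suff} shows that (1) implies (2), and (2) trivially implies (3). If (3) holds, then Lemma \ref{unif} and Theorem \ref{nec} give (1). The norm equivalence follows from Theorems \ref{suff} and \ref{nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
Let $\mc P$ be the set of functions $h=g\,T_\nu f-f\,T_\nu^tg$, where $(f,g)$ is admissible in the definition of $\Com(w)$ for some $w$ with $[w]_p\le C_0$. Each such $h$ is bounded, has compact support and has mean zero, so it belongs to $H^1(\mu)$. Moreover,
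\[
\int bh\,d\mu=\iint(b(x)-b(y))K_\nu(x,y)f(y)g(x)\,d\mu(y)\,d\mu(x).
\]
By Theorems \ref{suff} and \ref{nec}, $\sup_{h\in\mc P}|\int bh\,d\mu|\sim\|b\|_{\RBMO}$. Recall that $H^1(\mu)^*=\RBMO(\mu)$ \cite{Tol01}. By the Hahn--Banach theorem, $\mc P$ is bounded in $H^1(\mu)$, and its closed absolutely convex hull contains a ball around the origin. Successive approximation from this hull produces the series.
\end{proof}

\subsection{Final remarks and open questions}

\begin{enumerate}
\item For first order commutators of standard operators on a fixed $L^p(w)$, Theorem \ref{thmC} and Proposition \ref{standard} give a sufficient condition and a necessary condition that differ by a logarithmic factor. We have not determined the exact class between them.

\item We have not characterized the boundedness of one commutator on one space $L^p(\mu)$. That problem contains a two-weight problem. Indeed, if $b=0$ on a set $Y$, then $\1_{Y^c}[b,T]\1_Y=b\1_{Y^c}T\1_Y$. This operator is bounded exactly when $T$ maps $L^p(\mu|_Y)$ to $L^p(|b|^p\mu|_{Y^c})$.

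\item It would be interesting to describe the symbols for which the commutators are compact, and to find the best exponent in Theorem \ref{suff}.

\item The additive stability of $\delta$ in Lemma \ref{basic} uses the specific majorant $r^n$. Extending the results to the upper doubling metric spaces of \cite{Hyt} would require a substitute for it.
\end{enumerate}

\end{document}
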